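\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\def\CC{{\mathbb C}}\def\PP{{\mathbb P}}\def\ZZ{{\mathbb Z}}\def\GG{{\mathbb G}}
\def\O{{\mathcal O}}\def\E{{\mathcal E}}\def\F{{\mathcal F}}\def\I{{\mathcal I}}\def\M{{\mathcal M}}
\def\Pic{\operatorname{Pic}}\def\Aut{\operatorname{Aut}}\def\Ext{\operatorname{Ext}}

\title{A Torelli theorem for Ulrich curves on threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a smooth curve associated to an Ulrich bundle of large rank on a smooth threefold, with determinant a multiple of the hyperplane class, determines the threefold. On Del Pezzo threefolds it also determines the bundle, and in degrees $3,4,5$ rank $14$ suffices. We compute in every rank the dimension of the resulting loci in the moduli space of curves. This answers a question of Ciliberto, Flamini and Knutsen and disproves a conjecture of theirs.
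\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^n$ be a smooth complex projective variety. A vector bundle $\E$ on $X$ is \emph{Ulrich} if $\E(-1),\dots,\E(-\dim X)$ have no cohomology. Since \cite{ESW}, the central problems have been the existence of such bundles, their ranks and their moduli (see \cite{Be}). They exist on all complete intersections \cite{HUB}, but not on all smooth varieties \cite{An,Lo}. Ciliberto, Flamini and Knutsen \cite{CFK1} constructed stable ones of every rank $r\geq2$ on every Del Pezzo threefold of index two.

Let $X$ be a threefold of degree $d>1$ with hyperplane class $H$. Let $\E$ be an Ulrich bundle of rank $r\geq2$ with $\det\E=\O_X(m)$. A general subspace $V\subset H^0(\E)$ of dimension $r-1$ gives an exact sequence
\begin{equation}\label{eq:C}
0\longrightarrow V\otimes\O_X\longrightarrow\E\longrightarrow\I_{C/X}(m)\longrightarrow0
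\end{equation}
with $C$ a smooth curve \cite[\S3]{CFK1}. Whenever \eqref{eq:C} holds with $C$ smooth, we call $(X,\E,V)$ an \emph{Ulrich triple} and $C$ an \emph{Ulrich curve of rank $r$}. We assume neither that $V$ is general nor that $\E$ is stable.

Our main result is that the abstract curve $C$ remembers $X$.

\begin{thm}\label{thm:main}
Let $X\subset\PP^n$ and $X'\subset\PP^{n'}$ be smooth threefolds of degree greater than one. There is an integer $r_0$, depending only on them, with the following property. Let $(X,\E,V)$ and $(X',\E',V')$ be Ulrich triples of ranks at least $r_0$, with curves $C$ and $C'$. Then every isomorphism $C\to C'$ extends to a unique isomorphism $\psi:X\to X'$ such that $\psi^*H'$ is numerically proportional to $H$.

If moreover $K_X$ is a multiple of $H$ and $\psi^*H'\sim H$, then $(\E,V)\cong\psi^*(\E',V')$.
\end{thm}

In this paper a \emph{Del Pezzo threefold} is a smooth Fano threefold $X\subset\PP^{d+1}$ of index two with $\omega_X\cong\O_X(-2)$, so that $3\leq d\leq7$. In this case $m=r$, and by \cite{CFK1} the degree and genus of $C$ are
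\begin{equation}\label{eq:dg}
\delta=\frac r2\bigl(d(r-1)+2\bigr),\qquad g=\frac d3\,r(r-1)(r-2)+(r-1)^2 .
\end{equation}
In \cite[\S5]{CFK1} the authors consider the Grassmann bundle $\GG$ of the subspaces $V$, over the moduli space of stable $\E$ with $X$ varying, and the map
\[
\varphi_{r,d}:\GG\dashrightarrow\M_g,\qquad (X,\E,V)\mapsto[C].
\]
They ask when it is dominant. They observe that it is for $r=2$, and they outline a degeneration argument for $r=3$ and $d\leq4$. For $r=3$ and $d\geq5$ they conjecture that it is generically finite, with image of codimension $3$.

\begin{thm}\label{thm:DP}
Fix $3\leq d\leq7$ and $r\geq3$ with $(r,d)\neq(3,3)$. Consider Ulrich triples of rank $r$ on Del Pezzo threefolds of degree $d$, up to isomorphism.
\begin{itemize}
\item[(i)] Each curve comes from finitely many triples.
\item[(ii)] Each curve comes from at most one triple if $d\leq5$ and $r\geq14$, or if $d\in\{6,7\}$ and $r$ is sufficiently large.
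\item[(iii)] The image of $\varphi_{r,d}$ has dimension $2\delta+\epsilon$, with $\epsilon$ as follows:
\[
\begin{array}{c|cccccc}
X&d=3&d=4&d=5&\PP(T_{\PP^2})&(\PP^1)^3&d=7\\ \hline
\epsilon&10&3&-3&-8&-9&-12
\end{array}
\]
\end{itemize}
\end{thm}

\begin{corollary}\label{cor:dom}
For $r\geq3$, the map $\varphi_{r,d}$ is dominant if and only if $r=3$ and $d\leq4$. For $r=3$ and the last four columns of the table, its image has codimension $6$, $11$, $12$ and $15$ respectively.
\end{corollary}

So the conjecture fails. The reason is that $X$ has automorphisms, and Theorem \ref{thm:DP}(i) shows that it is the only reason.

For $r=3$ and $d=5$ the image was described by Aprodu and Kim \cite{AK}. The analogous map for rank--two bundles on prime Fano threefolds of index one is discussed in \cite{CFK2}, where the threefold is recovered from the quadrics through the embedded curve. We use that idea as well. Uniqueness theorems for linear series on special space curves go back to Ciliberto and Lazarsfeld \cite{CL}.

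We study pencils on $C$ through Bogomolov instability on a surface containing it. This method is due to Reider and Lazarsfeld (see \cite{La1}). The closest application we know is that of Hartshorne and Schlesinger \cite{HS} to general ACM curves in $\PP^3$, which relies on a Noether--Lefschetz theorem. We work instead on the generic surface through $C$, over its field of definition. Its Picard group is known for elementary reasons, and this allows us to treat every Ulrich curve on an arbitrary threefold.

These results concern only the moduli side of the theory. They do not settle the larger question of whether all Fano or Calabi--Yau manifolds carry Ulrich bundles. The bound $r_0$ in Theorem \ref{thm:main} is not explicit, and below rank $14$ we prove only finiteness.

Section \ref{S:prel} collects the basic properties of Ulrich curves. Theorem \ref{thm:main} is proved in \S\,\ref{S:pencils}, and Theorem \ref{thm:DP} and its corollary in \S\,\ref{S:DP}. We work over $\CC$.

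\section{A preliminary lemma}\label{S:prel}

Fix a smooth threefold $X\subset\PP^n$ of degree $d>1$. An Ulrich bundle $\E$ of rank $r$ is globally generated and satisfies
\begin{equation}\label{eq:coh}
h^i(\E(t))=rd\cdot h^i(\O_{\PP^3}(t))\quad\text{for all }i,t,
\end{equation}
see \cite[Thm.~2.3]{Be}. Moreover $h^0(\E^*)=0$ by \cite[Lemma~2.1]{CFK1}. If $\det\E=\O_X(m)$, then by \cite[Thm.~3.1]{CFK1}
\[
m=\frac{K_X\cdot H^2+4d}{2d}\,r .
\]
The coefficient of $r$ is positive, since $K_X\cdot H^2+2d\geq-2$ by adjunction. Constants implied by $O(\cdot)$ will never depend on $r$, $\E$ or $V$.

The \emph{degree} of a rational function $f$ on $X$ is the degree of its divisor of poles. For $f\neq0$ it equals the degree of the divisor of zeros. It is subadditive under sums and products.

\begin{lemma}\label{lem:basic}
Let $C\subset X$ be an Ulrich curve.
\begin{itemize}
\item[(i)] $C$ is nonempty and connected, $\I_{C/X}(m)$ is globally generated, and $H^0(\I_{C/X}(t))=0$ for $t<m$.
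\item[(ii)] No surface in $X$ of degree less than $m$ contains $C$. Hence a nonzero rational function of degree less than $m$ is a unit at the generic point of $C$.
\item[(iii)] For each divisor $N$ on $X$ one has $N\cdot C=\frac12m^2\,N\cdot H^2+O(m)$. Moreover $g(C)=\frac13dm^3+O(m^2)$.
\item[(iv)] If $K_X$ is a multiple of $H$, then $C\subset X$ determines $(\E,V)$ up to isomorphism.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:C}, \eqref{eq:coh} and Kodaira vanishing, $H^i(\I_{C/X}(t))=0$ for $i=0,1$ and $t<m$. Taking $t=0$ gives $h^0(\O_C)=1$. Global generation follows from that of $\E$.

(ii) An irreducible surface $\Sigma\subset X$ of degree $e$ is cut out set--theoretically by hypersurfaces of degree at most $e$. One of them does not contain $X$. If $C\subset\Sigma$, then $e\geq m$ by (i).

(iii) Fix a resolution $\cdots\to\F_1\to\F_0\to\O_X(N)\to0$ by sums of line bundles $\O_X(t)$. By \eqref{eq:coh},
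\[
h^i(\E(N))\leq\sum_{j=0}^{3-i}h^{i+j}(\E\otimes\F_j)=O(r).
\]
By Riemann--Roch, $\chi(\E(N))-\chi(\E)$ differs from $\operatorname{ch}_2(\E)\cdot N$ by an expression linear in $r$ and $c_1(\E)=mH$. Hence $\operatorname{ch}_2(\E)\cdot N=O(m)$. The first formula follows, since $[C]=c_2(\E)=\frac12m^2H^2-\operatorname{ch}_2(\E)$.

The genus formula of \cite[Thm.~3.1]{CFK1} gives $g(C)=m\,H\cdot C-\frac16dm^3+O(m^2)$, which proves the second.

(iv) By (i), $m$ is the least $t$ with $H^0(\I_{C/X}(t))\neq0$. We have $H^0(\E^*)=0$, and $H^1(\E^*)=0$ by Serre duality and \eqref{eq:coh}. So the coboundary map $V^*\to\Ext^1(\I_{C/X}(m),\O_X)$ is bijective, and \eqref{eq:C} is the universal extension.
\end{proof}

\section{Pencils on Ulrich curves}\label{S:pencils}

\subsection{The generic surface through the curve}

Let $C\subset X$ be an Ulrich curve and put $P=|\I_{C/X}(m)|$. A general member of $P$ is smooth away from $C$ by Bertini's theorem. It is smooth along $C$ too, because a general section of the globally generated rank--two bundle $N^*_{C/X}(m)$ vanishes nowhere.

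Let $K=\CC(P)$ and let $S\subset X_K$ be the generic member of $P$. It is a smooth, geometrically connected surface over $K$. We write $C$ also for the curve $C_K\subset S$, and $C^2$ for its self--intersection. Adjunction and Lemma \ref{lem:basic}(iii) give
\begin{equation}\label{eq:C2}
C^2=2g(C)-2-(K_X+mH)\cdot C=\tfrac16dm^3+O(m^2).
\end{equation}

\begin{lemma}\label{lem:pic}
The group $\Pic(S)$ is generated by $C$ and the image of $\Pic(X)$.
\end{lemma}

\begin{proof}
By global generation, the incidence variety
\[
\mathcal S=\{(x,[s])\in(X\setminus C)\times P:\ s(x)=0\}
\]
is a projective bundle over $X\setminus C$. So $\Pic(\mathcal S)$ is generated by $\Pic(X)$ and $\O_P(1)$. The generic fibre of $\mathcal S\to P$ is $S\setminus C$. The restriction map $\Pic(\mathcal S)\to\Pic(S\setminus C)$ is surjective and kills $\O_P(1)$. Finally, $C$ is a prime divisor on $S$.
\end{proof}

We recall Bogomolov's theorem \cite[\S4]{La1}. Let $\F$ be a rank--two bundle with $c_1^2>4c_2$ on a smooth projective surface, over an algebraically closed field of characteristic zero. Then there is an exact sequence
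\[
0\to\O(D_1)\to\F\to\I_Z(D_2)\to0
\]
with $Z$ finite, such that $D_1-D_2$ has positive square and positive degree with respect to every ample divisor.

\begin{lemma}\label{lem:bog}
Let $A$ be a line bundle of degree $k>0$ on $C$, generated by two sections $t_1,t_2$, and assume $C^2>4k$. Then there are $M\in\Pic(X)$ and $a\in\ZZ$ such that $D=M|_S+aC$ has the following properties.
\begin{itemize}
\item[(i)] There are $s_1,s_2\in H^0(S,\O_S(D))$, not both vanishing on $C$, with $s_1t_1+s_2t_2=0$ on $C$. In particular $\O_C(D)\otimes A^{-1}$ is effective.
\item[(ii)] Setting $x=C\cdot D$, one has
\[
D^2\geq0,\qquad k\leq x\leq k+D^2,\qquad x\leq2k .
\]
\end{itemize}
\end{lemma}

\begin{proof}
The kernel $\F$ of the map $\O_S^{\oplus2}\to A$ given by $(t_1,t_2)$ is locally free, with $c_1=-C$ and $c_2=k$. Over $\overline K$, Bogomolov's theorem gives
\[
0\longrightarrow\O(-D)\longrightarrow\F\longrightarrow\I_Z(D-C)\longrightarrow0
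\]
with $C-2D$ in the positive cone. The subsheaf $\O(-D)$ is the first step of the Harder--Narasimhan filtration for $H$. It is therefore Galois invariant and defined over $K$. By Lemma \ref{lem:pic}, $D$ has the stated form.

The inclusion $\O(-D)\subset\O_S^{\oplus2}$ gives sections $s_1,s_2$ with $s_1t_1+s_2t_2=0$ on $C$. They do not both vanish on $C$, since otherwise $D-C$ would be effective and $(C-2D)\cdot H<0$. Hence $(s_1,s_2)|_C=b\,(t_2,-t_1)$ for a nonzero section $b$ of $\O_C(D)\otimes A^{-1}$. This proves (i) and $k\leq x$.

The two sections do not vanish simultaneously on any other curve either, because $\F=\O_S^{\oplus2}$ away from $C$ and $Z$ is finite. So $D$ is nef, whence $D^2\geq0$ and $D\cdot(C-2D)\geq0$. Computing $c_2(\F)$ we find
\[
k=x-D^2+\operatorname{length}(Z)\geq x-D^2\geq x/2 .\qedhere
\]
\end{proof}

\subsection{Extension of rational functions}

\begin{proposition}\label{prop:ext}
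For every $\kappa>0$ there are constants $m_0$ and $c$, depending only on $X$ and $\kappa$, with the following property. Let $C\subset X$ be an Ulrich curve with $m\geq m_0$. Then every nonconstant rational function on $C$ of degree $k\leq\kappa m^2$ is the restriction of a rational function $f$ on $X$ with
\[
\deg f\leq\frac{2k}{m^2}+\frac cm .
\]
\end{proposition}

\begin{proof}
Write the function as $t_1/t_2$, where $t_1,t_2$ generate a line bundle of degree $k$. By \eqref{eq:C2}, Lemma \ref{lem:bog} applies when $m$ is large. Let $D=M|_S+aC$ be the divisor it provides.

Consider on $N^1(X)_{\mathbb R}$ the quadratic form
\[
Q(N)=(N\cdot C)^2-m\,(N^2\cdot H)\,C^2 .
\]
The number $(C\cdot D)^2-D^2C^2$ does not change when a multiple of $C$ is added to $D$. Therefore
\begin{equation}\label{eq:Q}
Q(M)=x^2-D^2C^2\leq4\kappa^2m^4 .
\end{equation}
By Lemma \ref{lem:basic}(iii) and \eqref{eq:C2}, the coefficients of $Q/m^4$ differ by $O(1/m)$ from those of
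\[
Q_\infty(N)=\tfrac14(N\cdot H^2)^2-\tfrac d6\,N^2\cdot H .
\]
Writing $N=\mu H+N_0$ with $N_0\cdot H^2=0$, we get
\[
Q_\infty(N)=\tfrac1{12}d^2\mu^2-\tfrac d6\,N_0^2\cdot H .
\]
So $Q_\infty$ is positive definite, by the Hodge index theorem. For large $m$, inequality \eqref{eq:Q} thus confines the numerical class of $M$ to a finite set depending only on $X$ and $\kappa$.

It follows that $aC^2=x-M\cdot C=O(m^2)$. By \eqref{eq:C2}, $a=0$ for large $m$. Also $mH-M$ is ample for large $m$, so Kodaira vanishing gives
\[
H^0(S,\O_S(D))=H^0(X,M)\otimes_\CC K .
\]
The condition $s_1t_1+s_2t_2=0$ on $C$ is a system of linear equations on $H^0(X,M)^{\oplus2}$ with complex coefficients. It has a nonzero solution over $K$, hence a nonzero solution $(s_1,s_2)$ over $\CC$.

For large $m$ we have $M\cdot H^2<m$, so no nonzero section of $M$ vanishes on $C$, by Lemma \ref{lem:basic}(ii). Hence neither $s_1$ nor $s_2$ vanishes on $C$. The function $f=-s_2/s_1$ restricts to $t_1/t_2$, and $\deg f\leq M\cdot H^2$. Finally,
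\[
\tfrac12m^2\,M\cdot H^2+O(m)=M\cdot C=x\leq k+m\,M^2\cdot H=k+O(m).\qedhere
\]
\end{proof}

\begin{corollary}
Let $\nu$ be the least degree of a nonconstant rational function on $X$. Then every Ulrich curve on $X$ has gonality $\frac12\nu m^2+O(m)$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:basic}, for large $m$ a fixed function of degree $\nu$ restricts to a nonconstant function on $C$, of degree at most $\frac12\nu m^2+O(m)$. Proposition \ref{prop:ext} gives the opposite inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We may assume that $X'$ spans $\PP^{n'}$. Identify $C$ with $C'$ by the given isomorphism, and let $d',m',\delta'$ denote the degree of $X'$, the twist in \eqref{eq:C} and the degree of $C'$. In what follows ``bounded'' means bounded in terms of $X$ and $X'$, and $r_0$ is enlarged finitely many times.

Comparing genera in Lemma \ref{lem:basic}(iii), we see that $d'm'^3/dm^3\to1$ as $r_0\to\infty$. Hence
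\begin{equation}\label{eq:ratio}
\frac{2\delta'}{m^2}=(d^2d')^{1/3}+o(1).
\end{equation}

\smallskip
\emph{Step 1: a rational map $X\dashrightarrow X'$.} Let $y_0,\dots,y_{n'}$ be coordinates on $\PP^{n'}$. They are linearly independent on $C'$, by Lemma \ref{lem:basic}(i). Each function $y_i/y_0$ on $C'$ has degree at most $\delta'$. By \eqref{eq:ratio} and Proposition \ref{prop:ext}, it extends to a function $f_i$ of bounded degree on $X$.

If $G$ belongs to a fixed finite set of equations of $X'$, then $G(1,f_1,\dots,f_{n'})$ has bounded degree and vanishes on $C$. By Lemma \ref{lem:basic}(ii) it is zero. We obtain a rational map
\[
\psi=[1:f_1:\dots:f_{n'}]:X\dashrightarrow X',
\]
which is defined at the generic point of $C$ and extends the given isomorphism.

Choose a smooth projective threefold $Y$ and a birational morphism $p:Y\to X$ such that $q=\psi\circ p$ is a morphism. Set
\[
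\sigma_j=(q^*H')^j\cdot(p^*H)^{3-j},\qquad 0\leq j\leq3 .
\]
Then $\sigma_0=d$, and the Khovanskii--Teissier inequalities \cite[\S1.6]{La2} read
\begin{equation}\label{eq:KT}
\sigma_1^2\geq\sigma_0\sigma_2,\qquad\sigma_2^2\geq\sigma_1\sigma_3 .
\end{equation}

\smallskip
\emph{Step 2: $\sigma_1^3\leq d^2d'$.} For general linear forms $\ell_1,\ell_2$, the function $\psi^*(\ell_1/\ell_2)$ has degree $\sigma_1$. This is at most $\sum\deg f_i$, hence bounded. Let $f$ be the extension of $(\ell_1/\ell_2)|_{C'}$ given by Proposition \ref{prop:ext}. The difference $f-\psi^*(\ell_1/\ell_2)$ has bounded degree and vanishes on $C$, so it is zero. By \eqref{eq:ratio},
\[
\sigma_1=\deg f\leq(d^2d')^{1/3}+o(1).
\]
Since $\sigma_1^3$ is an integer, the claim follows.

\smallskip
\emph{Step 3: $\psi$ is dominant.} The image $q(Y)$ contains $C'$. If it had dimension $j\in\{1,2\}$, its degree would be at most $\sigma_j$, which is bounded by Step 2 and \eqref{eq:KT}. For $j=1$ this is impossible because $\delta'$ is large. For $j=2$ it contradicts Lemma \ref{lem:basic}(ii) on $X'$.

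\smallskip
\emph{Step 4: $\psi$ is an isomorphism.} We now have $\sigma_3=d'\deg\psi$. By Step 2 and \eqref{eq:KT},
\[
d^2d'\geq\sigma_1^3\geq\sigma_0^2\sigma_3=d^2d'\deg\psi .
\]
So $\psi$ is birational and both inequalities in \eqref{eq:KT} are equalities.

By \cite[Thm.~D]{BFJ}, two big and nef classes for which all Khovanskii--Teissier inequalities are equalities are numerically proportional. Hence $p^*H$ and $q^*H'$ are proportional, and $p$ and $q$ contract the same curves. The closure of the graph of $\psi$ is therefore finite and birational over both $X$ and $X'$. As these are smooth, $\psi$ is an isomorphism.

\smallskip
Any extension $\psi$ with $\psi^*H'\equiv\lambda H$ has $\lambda^3=d'/d$. So the functions $\psi^*(y_i/y_0)$ have bounded degree and are determined by their restrictions to $C$. This proves uniqueness. The last assertion of the theorem is Lemma \ref{lem:basic}(iv).\qed

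\section{Ulrich curves on Del Pezzo threefolds}\label{S:DP}

Let $X\subset\PP^{d+1}$ be a Del Pezzo threefold. It is projectively normal and $H^i(\O_X(t))=0$ for $i=1,2$ and all $t$. It is a cubic hypersurface if $d=3$, and is cut out by quadrics if $d\geq4$. For $d\leq5$ one has $\Pic(X)=\ZZ H$.

For $d=3$ and $d=4$ there are $10$ and $3$ moduli respectively, and $\Aut(X)$ is finite. For $d\geq5$ there are four threefolds: the quintic, $\PP(T_{\PP^2})$, $(\PP^1)^3$ and the blow--up of $\PP^3$ at a point. Their automorphism groups have dimensions $3$, $8$, $9$ and $12$. See \cite{IP,KPS} for these facts.

Let $C\subset X$ be an Ulrich curve of rank $r\geq3$ and put $L=\O_C(1)$.

\subsection{Finiteness in every rank}

\begin{lemma}\label{lem:L}
One has $h^0(L)=d+2$, and $L$ is an isolated reduced point of $W^{d+1}_\delta(C)$. If $(r,d)\neq(3,3)$, the pair $(C,L)$ determines the triple $(X,\E,V)$ up to isomorphism.
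\end{lemma}

\begin{proof}
As in Lemma \ref{lem:basic}(i), $H^i(\I_{C/X}(1))=0$ for $i=0,1$. So $H^0(\O_X(1))\cong H^0(L)$.

Dualizing \eqref{eq:C} gives
\[
0\longrightarrow\O_X(-r)\longrightarrow\E^*\longrightarrow V^*\otimes\O_X\longrightarrow\omega_C(2-r)\longrightarrow0 .
\]
Since $H^1(\E^*(t))=H^2(\O_X(t))=0$ for all $t$, the map
\[
V^*\otimes H^0(\O_X(r-2))\longrightarrow H^0(\omega_C)
\]
is surjective. As $r\geq3$, the space $H^0(\O_X(r-2))$ is spanned by multiples of linear forms. Hence the Petri map $H^0(L)\otimes H^0(\omega_C\otimes L^{-1})\to H^0(\omega_C)$ is surjective. The tangent space to $W^{d+1}_\delta(C)$ at $L$ is the annihilator of its image \cite[IV, Prop.~4.2]{ACGH}, so it is zero.

By Lemma \ref{lem:basic}(i), every hypersurface of degree less than $r$ through $C$ contains $X$. Thus $X$ is the intersection of the quadrics through $C$ if $d\geq4$, and the unique cubic through $C$ if $d=3$ and $r\geq4$. Lemma \ref{lem:basic}(iv) recovers $(\E,V)$.
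\end{proof}

\subsection{Uniqueness of the hyperplane series}

\begin{proposition}\label{prop:14}
Assume $d\leq5$ and $r\geq14$. Every globally generated line bundle $A$ on $C$ with $0<\deg A\leq\delta$ has the form $L(-B)$ with $B$ effective. In particular, $L$ is the only globally generated line bundle of degree $\delta$.
\end{proposition}

\begin{proof}
Put $u=d(r-1)$. By \eqref{eq:dg} and \eqref{eq:C2},
\[
\delta=r\Bigl(\frac u2+1\Bigr),\qquad C^2=r(r-2)\Bigl(\frac u6+1\Bigr).
\]
So $C^2\geq r(2u+12)>4\delta$. We may apply Lemma \ref{lem:bog} to two general sections of $A$, and we get $D=\mu H+aC$ with $\mu,a\in\ZZ$.

We claim that
\begin{equation}\label{eq:ineq}
x^2-D^2C^2\leq\delta^2 .
\end{equation}
This is clear if $x\leq\delta$. Otherwise $\delta<x\leq2\delta$ and $D^2\geq x-\delta$, whence
\[
x^2-D^2C^2-\delta^2\leq(x-\delta)(x+\delta-C^2)<0 .
\]

Since $H^2=rd$ on $S$, the left side of \eqref{eq:ineq} equals $\mu^2(\delta^2-rd\,C^2)$. Using $d(r-2)=u-d$, we compute
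\[
\delta^2-rd\,C^2=r^2\Bigl(\frac{u^2}{12}+\frac{du}6+d+1\Bigr)>\frac{\delta^2}4 .
\]
Hence $|\mu|\leq1$. Then $|a|\,C^2=|x-\mu\delta|\leq3\delta<C^2$, so $a=0$. As $x>0$, we get $D=H$. By Lemma \ref{lem:bog}(i), $L\otimes A^{-1}$ has a nonzero section over $K$, hence over $\CC$.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:DP}]
The scheme $W^{d+1}_\delta(C)$ has finitely many isolated points, so (i) follows from Lemma \ref{lem:L}.

For $d\leq5$, part (ii) follows from Proposition \ref{prop:14} and Lemma \ref{lem:L}. For $d\in\{6,7\}$ there are finitely many threefolds, and any isomorphism between them preserves $H=-\frac12K_X$. So Theorem \ref{thm:main} applies with a single $r_0$.

For fixed $X$, the stable bundles $\E$ form a nonempty moduli space of dimension $r^2+1$, by \cite[Thm.~1.1]{CFK1}. Since $h^0(\E)=rd$, the pairs $(\E,V)$ form a space of dimension
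\[
r^2+1+(r-1)(rd-r+1)=2\delta .
\]
The group $\Aut(X)$ acts on the open set of Ulrich triples. The stabilizers are finite: they embed in $\Aut(C)$, because $C$ is irreducible and spans $\PP^{d+1}$, and $g\geq2$. The isomorphism classes of triples thus depend on $2\delta+\epsilon$ parameters, where $\epsilon$ is the number of moduli of $X$ minus $\dim\Aut(X)$. Now (iii) follows from (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dom}]
If $r\geq4$, then \eqref{eq:dg} gives
\[
3g-3-2\delta=dr(r-1)(r-3)+r(3r-8)>10,
\]
so $\varphi_{r,d}$ is not dominant.

If $r=3$, then $2\delta=6d+6$ and $3g-3=6d+9$. For $d\geq4$ the image has codimension $3-\epsilon$, which gives the values $0,6,11,12,15$.

Finally let $r=d=3$. The triples depend on $24+10=34$ parameters. A given curve carries finitely many possible $L$, by Lemma \ref{lem:L}. For each of them, \eqref{eq:C} gives
\[
h^0(\I_{C/\PP^4}(3))=1+h^0(\E)-\dim V=8,
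\]
and the choice of the cubic determines $(\E,V)$. So the fibres of $\varphi_{3,3}$ have dimension at most $7$, and the image has dimension at least $27=\dim\M_{10}$.
\end{proof}

\section{Final remarks and speculations}

Some lower bound on the rank is necessary in Theorem \ref{thm:DP}(ii). Take $r=3$ and $d=4$. Then $\omega_C\otimes L^{-1}$ is a base point free $g^1_7$ on a curve of genus $12$, and by Lemma \ref{lem:L} it determines the triple. The Hurwitz space of such pencils is irreducible of dimension $33$, and the triples also depend on $33$ parameters. So a general pencil comes from exactly one triple. A general curve of genus $12$ has $132$ such pencils, by Castelnuovo's formula \cite[Ch.~V]{ACGH}. It is therefore an Ulrich curve in exactly $132$ ways.

The bound $r\geq14$ comes from the inequality $C^2>4\delta$ needed for Bogomolov's theorem, and we have no reason to think it is optimal. It would be interesting to know whether Theorem \ref{thm:DP}(ii) holds for all $r\geq4$, and whether Theorem \ref{thm:main} has an analogue for Ulrich bundles with arbitrary ample determinant.

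\end{document}
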